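# The Gutenberg-Richter law from overlapping Cantor sets: the discrete Chakrabarti-Stinchcombe model beyond the middle-third set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharyya [Physica A **348**, 199 (2005)] solved the discrete Chakrabarti-Stinchcombe model of earthquakes for the middle-third Cantor set. There the logarithm of the overlap is binomial and the Gutenberg-Richter law fails. We study Cantor sets of ratio $1/3<\lambda<2^{-3/2}$. For almost every such ratio we determine the cumulative frequency of large overlaps up to constant factors: it is the binomial count of the middle-third model multiplied by a ballot factor. In generation $n$ the typical overlap has order $2^{pn}n^{-3/(2\theta)}$, and its logarithm has bounded fluctuations. The frequency of overlaps exceeding $y$ times this value has order $(1+\log y)\,y^{-\theta}$ for $1\le y\le 2^{\sqrt n}$. The exponents $p$ and $\theta$ are explicit functions of $\lambda$, and $\theta$ sweeps out the interval $(0,1)$. The value $\theta=2/3$ observed for earthquakes corresponds to $\lambda\approx0.342$.

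## 1 Introduction

Earthquake energies are distributed over many decades according to the Gutenberg-Richter law [1]. The number of events that release more than an energy $E$ behaves as

$$\mathrm{Nr}(\mathcal E>E)\sim E^{-\theta},\qquad \theta\approx 2/3. \tag{1}$$

Spring-block models attribute this law to the dynamics of a fault. Fractal-overlap models attribute it to the geometry of the fault surfaces. In the model of Chakrabarti and Stinchcombe [2], a Cantor set slides over its replica and the overlap stands for the energy released. Bhattacharyya [3] solved its discrete form for the middle-third set. For the overlap $Y_n$ in generation $n$ he obtained

$$\Pr(Y_n=2^z)=3^{-n}\,2^{\,n-z}\binom nz. \tag{2}$$

Thus $\log Y_n$ has Gaussian fluctuations of order $\sqrt n$, and Eq. (1) does not hold.

Later work extracted approximate power laws from Eq. (2), using its flat centre [4] or approximations to its tail [5]. Other fractals were simulated in [6]. The binomial law is still the exact result presented in a recent survey [7].

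The mathematical literature treats the exponential growth rate of the overlap. The dimension of a typical intersection was found by Hawkes [8] for the middle-third set, and by Kenyon and Peres [9] for digit sets in an integer base. Peres and Solomyak [10] studied intersections for typical ratios. The closest result to ours is that of Barral and Feng [11], who computed the $L^q$-spectrum, $0\le q\le1$, of overlapping self-similar measures. The exponents $p$ and $\theta$ below can be read from their formula. That formula ignores factors $e^{o(n)}$, so it does not resolve the distribution of the overlap around its typical value.

We have three aims, all for ratios above $1/3$. The first is to find the law that replaces Eq. (2), with an error that is only a constant factor. The second is to deduce a Gutenberg-Richter law whose exponent does not depend on $n$. The third is to locate the typical overlap, and to show that its logarithm has bounded fluctuations.

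The overlap turns out to behave like the partition function of a branching random walk in its frozen phase [12]. The correction $\frac32\log n$ and the barrier method that produces it come from that subject [13–16]. The Cantor sets are deterministic, however, so there are no independent branches. The main step is a substitute for independence, Proposition 2. It uses the transversality method [10] and the Erdős-Kahane theorem on Fourier decay. Combining such decay with a dimension estimate is an idea of Shmerkin [17]. Pair correlations averaged over the ratio were studied by Benjamini and Solomyak [18]. We need control at almost every individual ratio, uniformly in the generation.

## 2 The model: Two sliding Cantor sets of ratio $\lambda$

Start from $[0,1]$, and repeatedly replace each segment by its two end pieces of relative length $\lambda$. The $n$-th generation $\mathcal C_n$ consists of $2^n$ segments of length $\lambda^n$. We measure overlaps in units of this length, and put

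$$O_n(t)=\lambda^{-n}\,|\mathcal C_n\cap(\mathcal C_n+t)|,\qquad Y_n(t)=O_n(t)+O_n(t-1).$$

Here $|\cdot|$ is Lebesgue measure, and the second term accounts for periodic boundary conditions. The time-steps are the multiples of $\lambda^n$ in $[0,1)$, and $\Pr$ denotes a proportion of time-steps. For $\lambda=1/3$ this is the model of [3].

From now on $1/3<\lambda<2^{-3/2}$. Equivalently, the dimension of the Cantor set lies between $\log_3 2$ and $2/3$. Define $p\in(1/3,1/2)$ and $\theta\in(0,1)$ by

$$p^{\,p}\Big(\frac{1-p}{2}\Big)^{1-p}=\lambda,\qquad 2^\theta=\frac{2p}{1-p}. \tag{3}$$

Both are smooth increasing functions of $\lambda$. Put

$$a_n=\frac{3}{2\theta}\log_2n,\qquad z_n=pn-a_n,\qquad F_n(z)=\frac{1+z-z_n}{n}\;\lambda^n\,2^{\,n-z}\binom nz. \tag{4}$$

We write $A\asymp B$ when $cB\le A\le CB$. The positive constants $c,C$ may depend on $\lambda$ and on the number $\delta$ below.

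**Theorem.** *Let $\delta>0$. In (a) and (b), $n$ is sufficiently large and $z$ is any integer with $z_n\le z\le(\frac12-\delta)n$.*

*(a) For every $\lambda\in(1/3,2^{-3/2})$, we have $\Pr(Y_n\ge2^z)\le C F_n(z)$.*

*(b) For almost every such $\lambda$, we have $\Pr(Y_n\ge2^z)\ge c F_n(z)$.*

*(c) For almost every such $\lambda$,*
$$\lim_{j\to\infty}\ \limsup_{n\to\infty}\ \Pr\big(|\log_2Y_n-z_n|>j\big)=0.$$

Stirling's formula gives $F_n(z)\asymp(1+j)2^{-\theta j}$ for $0\le j=z-z_n\le2\sqrt n$. Hence, for almost every $\lambda$,

$$\Pr\Big(Y_n\ge y\,2^{pn}n^{-3/(2\theta)}\Big)\asymp(1+\log y)\,y^{-\theta},\qquad 1\le y\le2^{\sqrt n}. \tag{5}$$

This is the Gutenberg-Richter law, up to a logarithmic factor.

## 3 Construction of the time-series

We first express the time-series through words in three letters. We then estimate how often two words give nearly the same shift.

**(i) Words.** Let $\mathcal A=\{-1,0,1\}$. For $w=w_0\cdots w_{n-1}\in\mathcal A^n$, let $z(w)$ be its number of zeros and $w|k$ its prefix of length $k$. Put

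$$x_w=(1-\lambda)\sum_{k<n}w_k\lambda^k,\qquad \varphi_w(s)=x_w+\lambda^ns .$$

Then $|x_w|\le1-\lambda^n$ and $x_{uv}=\varphi_u(x_v)$. Exactly $2^{z(w)}$ pairs of segments have binary addresses whose digitwise difference is $w$. Therefore

$$O_n(t)=\sum_{w\in\mathcal A^n}2^{z(w)}\big(1-\lambda^{-n}|t-x_w|\big)_+ . \tag{6}$$

**(ii) Upper envelope.** Let $I_w=\varphi_w([-2,2])$, so that $I_{uv}\subset I_u$. Put $Y_n^+=\sum_{w\in\mathcal A^n}2^{z(w)}\mathbf 1_{I_w}$. If $|t-t'|\le\lambda^n$, then $O_n(t')\le Y_n^+(t)$. Hence

$$\Pr(Y_n\ge2^z)\le2\,\big|\{Y_n^+\ge2^{z-1}\}\big|. \tag{7}$$

**(iii) Lower envelope.** Let $U_n(t)$ be the largest $2^{z(w)}$ among the words $w\in\mathcal A^n$ with $|t-x_w|\le\lambda^n/4$, or zero if there is none. With $c_0=(3\lambda-1)/(2\lambda)$,

$$O_N(t')\ge c_0\,U_n(t)\qquad\text{if } N>n \text{ and } |t-t'|\le\lambda^N. \tag{8}$$

To see this, note that the points $x_v$, $v\in\mathcal A^m$, span $[-1+\lambda^m,1-\lambda^m]$ with gaps of at most $(1-\lambda)\lambda^{m-1}$. This follows by induction. Level $m+1$ consists of three scaled copies of level $m$, and neighbouring copies are separated by at most $1-3\lambda+2\lambda^{m+1}\le(1-\lambda)\lambda^m$.

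Thus $O_m\ge c_0$ on $[-1+\lambda,1-\lambda]$ for $m\ge1$. Now use $O_N(t')\ge2^{z(w)}O_{N-n}(\varphi_w^{-1}t')$ and $|\varphi_w^{-1}t'|\le\frac14+\lambda\le1-\lambda$.

**(iv) A random walk.** Let the letters be independent, with probability $p$ for $0$ and $(1-p)/2$ for each of $\pm1$. We write $\mathsf P$ and $\mathsf E$ for this law and its expectation, and $\nu(w)$ for the probability of a word. For $u\in\mathcal A^k$ put $S(u)=z(u)-pk$. Then $S_k=S(w|k)$ is a centred random walk, and Eq. (3) gives

$$\lambda^k=\nu(u)\,2^{-\theta S(u)}. \tag{9}$$

**(v) Transversality.** Call a pair $u,u'\in\mathcal A^k$ *split* if their first letters differ, and *close* if $|x_u-x_{u'}|\le3\lambda^k$. For a split pair write $x_u-x_{u'}=(1-\lambda)\lambda\, G(\lambda)$. Here $G=\sum_r c_r\lambda^{r-1}$, with $|c_0|\ge1$ and all $|c_r|\le2$. On our whole range of ratios,

$$\lambda^2|G'(\lambda)|\ge1-2\sum_{r\ge2}(r-1)\lambda^r=1-\frac{2\lambda^2}{(1-\lambda)^2}>\frac13 . \tag{10}$$

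So $G$ is monotone and $|G'|>2$.

Fix a compact interval $J$ of ratios, and cut it into $O(1+k)$ pieces of length at most $1/(1+k)$. On each piece $\lambda^k$ varies by a bounded factor. By Eq. (10), the integral of $\lambda^{-k}$ over the ratios in $J$ at which a given split pair is close is $O(1+k)$.

Let $\rho_{k,z,z'}$ be the proportion of split close pairs among all pairs in $\mathcal A^k\times\mathcal A^k$ with $z$ and $z'$ zeros. It follows that $\sum_{k,z,z'}(1+k)^{-5}\lambda^{-k}\rho_{k,z,z'}$ is integrable on $J$, and so is finite almost everywhere. Consequently, for almost every $\lambda$,

$$\sum_{\substack{u,u'\in E\\ \text{split and close}}}\nu(u)\nu(u')\le C(1+k)^5\lambda^k\,\mathsf P(E)^2 \tag{11}$$

for every $k$ and every set $E\subset\mathcal A^k$ defined by a condition on $z(u)$.

**(vi) Smoothing.** The factor $(1+k)^5$ in Eq. (11) is too large for our purpose. We remove it in two steps.

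Fix a smooth even function $K\ge0$ of integral one, supported in $[-\frac14,\frac14]$. Put

$$\Phi=K*K,\quad K_m(x)=\lambda^{-m}K(\lambda^{-m}x),\quad \Phi_m=K_m*K_m,\quad \Psi_m=\Phi_m-\Phi_{m-1}.$$

A *barrier set* is a set of the form

$$\{v\in\mathcal A^\ell:\ z(v)=z_0,\ \ z(v|k)\le B(k)\text{ for all }k\le\ell\},$$

where $B$ is affine on each of two consecutive ranges of $k$. Lines cut the grid $\{0,\dots,\ell\}^2$ in $O(\ell^4)$ ways, so $\mathcal A^\ell$ contains $O(\ell^{10})$ barrier sets. This family does not depend on $\lambda$. For barrier sets $W,W'\subset\mathcal A^\ell$ and $i\ge1$, define

$$H_{i,W,W'}(\tau)=\sum_{v\in W,\ v'\in W'}\nu(v)\nu(v')\,\Psi_i(\tau+x_v-x_{v'}). \tag{12}$$

This function is supported in $[-3,3]$.

**Lemma 1.** *For almost every $\lambda$ and all sufficiently large $i$, we have $\|H_{i,W,W'}\|_1\le e^{-i^{1/4}}$ for all $i\le\ell\le2i$ and all barrier sets $W,W'\subset\mathcal A^\ell$.*

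*Proof.* Discard the words with $S_k>i^{2/3}$ for some $k$. By Hoeffding's inequality this changes $H$ by $O(ie^{-i^{1/3}})$ in $L^1$. Let $\sigma,\sigma'$ be the measures $\sum\nu(v)\delta_{x_v}$ over the remaining words of $W$ and $W'$. Then

$$|\hat H|=\big|\hat\sigma\,(\hat K_i+\hat K_{i-1})\big|\cdot\big|\hat\sigma'\,(\hat K_i-\hat K_{i-1})\big| .$$

We bound the first factor in $L^2$. For $r=i-1$ or $r=i$, we have $\|\sigma*K_r\|_2^2=\sum\nu(v)\nu(v')\Phi_r(x_v-x_{v'})$. In every nonzero term the pair $v|r,\ v'|r$ is close. Group the terms by the longest common prefix $u$ of this pair, and let $k$ be its length. Eqs. (11) and (9) give

$$\|\sigma*K_r\|_2^2\le Ci^5\sum_{k\le r}\sum_u\nu(u)^2\lambda^{-k}\le Ci^6\,2^{i^{2/3}} .$$

We bound the second factor uniformly. Our sets of words are invariant under changing the sign of any letter. Averaging over the signs first, and then over all positions of the zeros, gives

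$$|\hat\sigma'(\xi)|\le\prod_{k<i}\Big(p+(1-p)\big|\cos((1-\lambda)\lambda^k\xi)\big|\Big)\le\frac{\Gamma(\xi)}{\Gamma(\lambda^i\xi)},$$

where

$$\Gamma(\xi)=\prod_{k\ge0}\Big(1-\tfrac14\sin^2((1-\lambda)\lambda^k\xi)\Big).$$

The function $\Gamma$ is the squared modulus of the Fourier transform of a Bernoulli convolution with bias $a$, where $4a(1-a)=\frac14$.

We use the Erdős-Kahane theorem in the form of [17, Proposition 2.3]. Outside a set of ratios $\lambda\in(0,1)$ of Hausdorff dimension zero, every self-similar measure with common ratio $\lambda$, distinct translations and positive weights has a Fourier transform with power decay. So $\Gamma(\xi)\le C|\xi|^{-\gamma}$ for some $\gamma\in(0,1]$. Each factor of $\Gamma$ is at least $3/4>\lambda$, which gives $\Gamma(\eta)\ge c(1+|\eta|)^{-1}$.

Put $\eta=\lambda^i\xi$. Since $|\hat K_i(\xi)-\hat K_{i-1}(\xi)|\le C\min(|\eta|,|\eta|^{-1})$, the second factor is at most

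$$C\lambda^{\gamma i}|\eta|^{-\gamma}(1+|\eta|)\min(|\eta|,|\eta|^{-1})\le C\lambda^{\gamma i}.$$

Thus the remaining part of $H$ has exponentially small $L^2$ norm. Its support is bounded, so the lemma follows. ∎

**(vii) Pair correlations.** Below, $\mathsf P(V\mid v)$ is the probability of $V$ given that the word begins with $v$.

**Proposition 2.** *For almost every $\lambda$ there is a summable sequence $(\varepsilon_m)$ with the following property. Let $V=eW$ and $V'=e'W'$ be subsets of $\mathcal A^n$, where $e,e'$ is a split pair of length $k_0$ and $W,W'$ are barrier sets. Suppose that $\mathsf P(V\mid v)$ and $\mathsf P(V'\mid v)$ are at most $\kappa(1+m)^3$ for all $v\in\mathcal A^m$, $0\le m\le n$. Put*

$$D_m=\sum_{w\in V,\ w'\in V'}\nu(w)\nu(w')\,\Phi_m(x_w-x_{w'}). \tag{13}$$

*Then $|D_m-D_{m-1}|\le\kappa^2\varepsilon_m$ for $2k_0\le m\le n$. In particular, $D_n\le C\kappa^2$ if $k_0=1$.*

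*Proof.* For $m<20$ use $D_m\le\kappa^2\|\Phi_m\|_\infty$. For $m\ge20$ put

$$i=\lfloor m/10\rfloor,\qquad k=m-i,\qquad \ell=\min(2i,\,n-k)\in[i,2i].$$

In $D_m-D_{m-1}=\sum\nu(w)\nu(w')\Psi_m(x_w-x_{w'})$, truncate both words to length $k+\ell$ in the argument of $\Psi_m$. This changes $\Psi_m$ by $O(\lambda^{i-m})$, and only for pairs whose prefixes of length $m-1$ are close. By Eq. (11) and the hypothesis, the total error is $O(\kappa^2m^{11}\lambda^i)$. This is summable in $m$.

Write the truncated words as $uv$ and $u'v'$ with $u,u'\in\mathcal A^k$, and put $\tau_{uu'}=\lambda^{-k}(x_u-x_{u'})$. For fixed $u$, the function $v\mapsto\mathsf P(V\mid uv)$ is a combination of indicators of barrier sets, one for each value of $z(v)$. Its coefficients are $O(\kappa m^3)$. The truncated sum is therefore at most $C\kappa^2m^6Q_m$ in modulus, where

$$Q_m=\sum_{\ell=i}^{2i}\ \sum_{W,W'\subset\mathcal A^\ell}\ \sum_{u,u'\text{ split}}\nu(u)\nu(u')\,\lambda^{-k}\,\big|H_{i,W,W'}(\tau_{uu'})\big| \tag{14}$$

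and $W,W'$ now run over all barrier sets. For each $m$, this quantity depends only on $\lambda$. It remains to prove that $\sum_m m^6Q_m<\infty$ almost everywhere.

Fix a compact interval $J$ of ratios. Let $E_N\subset J$ be the set where the bound of Lemma 1 holds for all $i\ge N$. Take $i\ge N$, and cut $J$ into $O(m)$ pieces $J'$ of length at most $1/m$. On each piece, $\lambda^k$ and $\nu(u)$ vary by bounded factors. Fix a piece and a term of Eq. (14), and write $H^\lambda$ and $\tau(\lambda)$ to show the dependence on $\lambda$.

Let $\Omega=\{\lambda\in E_N\cap J':|\tau(\lambda)|\le3\}$. If it is nonempty, pick $\lambda_0\in\Omega$. On $\Omega$ we have $|G(\lambda)|\le C\lambda_0^k$, so Eq. (10) gives $|\lambda-\lambda_0|\le C\lambda_0^k$. Hence $\tau(\lambda)$ differs by $O(m\lambda_0^k)$ from

$$\tilde\tau(\lambda)=(1-\lambda_0)\lambda_0^{1-k}G(\lambda).$$

By Eq. (12), the derivatives of $H^\lambda(\tau)$ in $\tau$ and in $\lambda$ are $O(\lambda_0^{-2i})$ and $O(m\lambda_0^{-2i})$ respectively. So on $\Omega$,

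$$H^\lambda(\tau(\lambda))=H^{\lambda_0}(\tilde\tau(\lambda))+O(m\lambda_0^{k-2i}).$$

The map $\tilde\tau$ is monotone, with $|\tilde\tau'|\ge c\lambda_0^{-k}$. Changing variables, and using $k-2i\ge0.7m$, we get

$$\int_\Omega\lambda^{-k}\big|H^\lambda(\tau(\lambda))\big|\,d\lambda\le C\|H^{\lambda_0}\|_1+Cm\lambda_0^{0.7m}\le Ce^{-i^{1/4}} .$$

The numbers $\sup_{J'}\nu(u)\nu(u')$ have a bounded sum over $u,u'$. There are polynomially many choices of $J',\ell,W,W'$. Thus $\int_{E_N}Q_m\,d\lambda\le m^Ce^{-i^{1/4}}$, and $\sum m^6Q_m$ converges almost everywhere on $E_N$. By Lemma 1, the sets $E_N$ exhaust $J$ up to a null set. ∎

## 4 Analysis of the time-series

We first collect estimates for the walk $S$. We then derive the frequency of large overlaps, and finally exclude small ones.

### 4.1 Ballot estimates

Let $X$ denote either $S$ or $-S$. We use the classical bounds for a centred walk with bounded steps (see [19]). For $a\ge0$, the probability that $\max_{i\le m}X_i\le a$ is at most $C(1+a)(1+m)^{-1/2}$. It has this order when $a\le2\sqrt m$. Also, $\mathsf P(X_m=s)\le C(1+m)^{-1/2}$.

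Put $g(i)=\frac2\theta\log_2(1+i)$, which is subadditive. Let $\mathcal E(k,a,b,s)$ be the event

$$S_k=s,\qquad S_i\le a\ \text{ and }\ S_{k-i}\le s+b+g(i)\quad\text{for }0\le i\le k/3 .$$

For $a,b\ge0$ we claim that

$$\mathsf P\big(X_i\le a+g(i)\text{ for all }i\le m\big)\le C(1+a)(1+m)^{-1/2}, \tag{15}$$

$$\mathsf P\big(\mathcal E(k,a,b,s)\big)\le C(1+a)(1+b)(1+k)^{-3/2}. \tag{16}$$

Conditioning on the first and last thirds of the walk shows that Eq. (15) implies Eq. (16). In particular, Eq. (16) holds with $g$ replaced by zero, for both $S$ and $-S$.

To prove Eq. (15), we need only consider paths whose maximum exceeds $a$. Suppose that it is first attained at time $k$, with value $s\in(a,a+g(k)]$. The first $k$ steps then have probability $O((1+s)(1+k)^{-3/2})$, and the remaining steps have probability $O((1+m-k)^{-1/2})$. Summing over $s$ and $k$ gives Eq. (15).

Now fix $n$ and $z$ as in the Theorem, and put

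$$h=z-pn,\qquad j=h+a_n\ge0,\qquad \omega=\frac{1+j}{n},\qquad \Pi=\mathsf P(S_n=h).$$

By Eq. (9), $F_n(z)=2^{-\theta h}\omega\Pi$.

If $j\le\sqrt n$, put $\alpha=0$. Otherwise choose $\alpha>0$ so that tilting a step by $e^{\alpha S_1}$ changes $p$ into $q=z/n$. In that case $\alpha\asymp\omega\ge n^{-1/2}$ and $2^\theta e^\alpha=2q/(1-q)$. In both cases $2^{\theta-1}e^\alpha$ is bounded away from $1$ from below.

Let $M=\mathsf E\,e^{\alpha S_1}$, so that $e^{c\alpha^2}\le M\le e^{\alpha^2/8}$. The local limit theorem and Doob's inequality give

$$\Pi\asymp n^{-1/2}e^{-\alpha h}M^n,\qquad \mathsf P\big(\max_{i\le k}S_i\ge s\big)\le e^{-\alpha s}M^k. \tag{17}$$

**(i) An upper estimate.** For $n/2\le k\le n$,

$$\mathsf P\big(\mathcal E(k,j,b,s)\big)\le C(1+b)\,\omega\Pi\,e^{\alpha(h-s)}M^{k-n}. \tag{18}$$

For $\alpha=0$ this is Eq. (16). For $\alpha>0$, put $m=\min(\lfloor k/3\rfloor,\lceil\alpha^{-2}\rceil)\asymp\omega^{-2}$ and $\Sigma_i=S_k-S_{k-i}$. Let $\mathcal F$ be the event that $\Sigma_i\ge-b-g(i)$ for all $i\le m$. Condition on the last $m$ steps and tilt the others. The probability in Eq. (18) is then at most

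$$Cn^{-1/2}e^{-\alpha s}M^k\,\mathsf E[e^{\alpha\Sigma_m};\mathcal F].$$

By Eqs. (15) and (17), it suffices to show that the expectation is $O(\mathsf P(\mathcal F))$.

Paths with $\Sigma_i\le\sqrt m$ throughout have $e^{\alpha\Sigma_m}\le C$. Stop the other paths when $\Sigma_i$ first exceeds $\sqrt m$. From there the conditional expectation of $e^{\alpha\Sigma_m}$ is at most $e^{\alpha(\sqrt m+1)}M^m\le C$. On the other hand, the path stays positive until time $m$ with probability at least $3/4$, by Kolmogorov's inequality. This proves Eq. (18).

**(ii) A lower estimate.** Put $b'_k=j$ if $\alpha=0$ and $k\le n/2$, and $b'_k=h$ otherwise. Define the barrier set

$$\mathcal G=\{w\in\mathcal A^n:\ S_n=h,\ \ S_k\le b'_k\text{ for all }k\le n\}.$$

Then

$$\mathsf P(\mathcal G)\asymp\omega\Pi. \tag{19}$$

The upper bound follows from Eq. (18). For $\alpha>0$, the lower bound is the cycle lemma. If $n$ steps are each at most $1$ and have sum $h>0$, then at least $h$ of their cyclic shifts have all partial sums positive. Reversing time gives $\mathsf P(\mathcal G)\ge(h/n)\Pi$.

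For $\alpha=0$, put $m=\lfloor n/3\rfloor$ and take large constants $A\gg B$. By the Harris inequality and the central limit theorem,

$$\mathsf P\big(\max_{k\le m}S_k\le j,\ S_m\le-B\sqrt n\big)\ge c_B(1+j)n^{-1/2}.$$

The part of this event with $S_m<-A\sqrt n$ has probability at most $(1+j)/(A\sqrt n)$. This follows from the nonnegative martingale $j+1-S_k$, stopped when $S$ exceeds $j$. So we may require $S_m\in[-A\sqrt n,-B\sqrt n]$. The same argument, with $0$ in place of $j$, applies to the independent walk $S_{n-i}-S_n$, $i\le m$.

Given both events, the middle steps produce $S_n=h$ with probability at least $cn^{-1/2}$. Given their sum, they are sampled without replacement. By the maximal inequality for such samples [20], the middle stretch stays within $(B-2)\sqrt n$ of its chord with probability at least $1/2$, when $B$ is large. It then stays below $-\sqrt n\le h$. The product of these probabilities has order $(1+j)n^{-3/2}\asymp\omega\Pi$, which proves Eq. (19).

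### 4.2 Frequency of large overlaps

**Proof of (a).** Put $b_k=\min(j,\,h+g(n-k))$, and let $T$ be the first time at which $S_k>b_k$. If $T=k\le n$ for a word $w$, we cover $I_w$ by $I_{w|k}$. By Eq. (9), these intervals have total length at most

$$4\sum_{k\le n}2^{-\theta b_k}\,\mathsf P(T=k).$$

By Eq. (17), the terms with $b_k=j$ contribute at most $4\cdot2^{-\theta j}e^{-\alpha h}M^n\le C2^{-\theta h}\Pi/n$.

For the other terms, $n-k<n^{3/4}$ and $2^{-\theta b_k}=2^{-\theta h}(1+n-k)^{-2}$. The event $T=k$ implies $\mathcal E(k,j,0,s)$ for one of boundedly many values $s>b_k\ge h$. So $\mathsf P(T=k)\le C\omega\Pi$ by Eq. (18). The total length is therefore $O(F_n(z))$.

Outside these intervals, only words with $T>n$ contribute to $Y_n^+$. Such a word has $S_n=h-b$ for an integer $b\ge0$, and it belongs to $\mathcal E(n,j,b,h-b)$. By Markov's inequality and Eqs. (9) and (18), the set where these words contribute at least $2^{z-1}$ has measure at most

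$$C\,2^{-\theta h}\omega\Pi\sum_{b\ge0}(1+b)\big(2^{\theta-1}e^\alpha\big)^b\le CF_n(z).$$

Eq. (7) now gives (a). ∎

**Proof of (b).** Fix $\lambda$ for which Eq. (11) and Proposition 2 hold. Put

$$X(t)=\sum_{w\in\mathcal G}K\big(\lambda^{-n}(t-x_w)\big).$$

We shall prove that

$$\int X\asymp F_n(z),\qquad \int X^2\le CF_n(z). \tag{20}$$

The first relation follows from Eqs. (9) and (19). The diagonal terms of $\int X^2$ sum to $\Phi(0)\int X$.

Group the other terms by their longest common prefix $u\in\mathcal A^k$. Put $\ell=n-k$, $d=b'_k-S(u)\ge0$ and $V_u=\{v:uv\in\mathcal G\}$. By Eq. (9), the prefix $u$ contributes

$$2^{-\theta h}\,\nu(u)\,2^{-\theta(h-S(u))}D(u),\qquad D(u)=\sum_{v,v'\in V_u\text{ split}}\nu(v)\nu(v')\Phi_\ell(x_v-x_{v'}).$$

Consider the walk that remains after $u$ and $m$ further letters $v$. It starts at most $d+m$ below $b'_k$ and must stay below that level. During its last third it must also stay below its endpoint. So Eq. (16) gives

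$$\mathsf P(V_u\mid v)\le C(1+d+m)(1+\ell-m)^{-3/2}\le C(1+d)\,\ell^{-3/2}(1+m)^3. \tag{21}$$

Divide $V_u$ according to its first letter and apply Proposition 2. Together with Eq. (11), this gives two bounds:

$$D(u)\le C(1+d)^2\ell^{-3},\qquad D(u)\le C\ell^5\,\mathsf P\big(S_\ell=h-S(u)\big)^2. \tag{22}$$

Let $P_k(d)$ be the total probability of the prefixes with given $k$ and $d$.

Suppose first that $\alpha=0$ and $k\le n/2$. Then $2^{-\theta(h-S(u))}=n^{3/2}2^{-\theta d}$, and Eq. (16) gives $P_k(d)\le C(1+j)(1+d)(1+k)^{-3/2}$. By the first bound in Eq. (22), these prefixes contribute at most

$$C\,2^{-\theta h}(1+j)\,n^{-3/2}\sum_{k,d}(1+d)^3\,2^{-\theta d}(1+k)^{-3/2}\le CF_n(z).$$

In all other cases $d=h-S(u)$, and

$$P_k(d)\le C(1+d)\,\ell\,\omega\Pi\,e^{\alpha d}M^{-\ell}.$$

For $k\ge n/2$, this follows from Eq. (18) with $b=d$. The exception is $\alpha=0$ and $k\le3n/4$, where we take $b=d+a_n$ and use $a_n\le\ell$. For $k<n/2$ we have $\alpha>0$, and the bound follows from Eq. (17), since $\sqrt n\le2\ell\omega$.

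If $d\le\sqrt\ell$, then $e^{\alpha d}M^{-\ell}\le C$, and we use the first bound in Eq. (22). If $d>\sqrt\ell$, we use the second, with $\mathsf P(S_\ell=d)\le e^{-\alpha d}M^\ell$. The total contribution is at most

$$CF_n(z)\sum_{\ell\ge1}\Big(\ell^{-2}\sum_d(1+d)^3\,2^{-\theta d}+\ell^6\sum_{d>\sqrt\ell}(1+d)\,2^{-\theta d}\Big)\le CF_n(z).$$

This proves Eq. (20).

By the Cauchy-Schwarz inequality, $|\{X>0\}|\ge cF_n(z)$. On this set $U_n\ge2^z$. The function $U_n$ is even and supported in $[-1,1]$, so Eq. (8) gives

$$\Pr(Y_{n+1}\ge c_02^z)\ge cF_n(z).$$

Replace $z$ by $z+c_1$, where $c_1$ is an integer with $2^{c_1}\ge1/c_0$, and replace $\delta$ by $\delta/2$. Since $F_n(z+c_1)\asymp F_{n+1}(z)$, this proves (b). ∎

### 4.3 The typical overlap magnitude

**Proof of (c).** The upper tail is controlled by (a). Suppose that the assertion fails for the lower tail. Then there are $\eta>0$ and integers $j_r\to\infty$ and $N_r\ge2j_r$ with

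$$\Pr\big(Y_{N_r}<2^{z_{N_r}-j_r}\big)\ge\eta .$$

Let $B_r\subset[0,1)$ consist of the points that lie less than $\lambda^{N_r}$ to the right of a time-step counted here.

Put $n_r=N_r-j_r$. Let $X_r$ be the function $X$ of Section 4.2 for $n=n_r$ and $z=\lceil z_{n_r}\rceil$. By Eq. (20), we may pass to a subsequence along which $X_r\to Z$ and $\mathbf 1_{B_r}\to f$ weakly in $L^2$. Here $Z\ge0$ is supported in $[-1,1]$ and $\int Z>0$. Also $0\le f\le1$ and $\int f\ge\eta$. For a word $u$, write $X_r^u=X_r\circ\varphi_u^{-1}$ and $Z^u=Z\circ\varphi_u^{-1}$.

**(i)** For each fixed $u$, the function $X_r^u$ vanishes on $B_r$ when $r$ is large. Indeed, if $X_r^u(t)>0$, then Eq. (8) shows that the overlap at the time-step of $t$ is at least

$$c_0\,2^{z_{n_r}}\ge c_0\,2^{z_{N_r}-pj_r}>2^{z_{N_r}-j_r}.$$

**(ii)** For distinct words $u,u'$ of equal length, $\langle X_r^u,X_r^{u'}\rangle\to\langle Z^u,Z^{u'}\rangle$.

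After removing the common prefix, we may assume that the pair is split, of length $k_0$. Put

$$\sigma_r^u=\lambda^{n_r+k_0}\sum_{w\in\mathcal G}\delta_{x_{uw}},\qquad \Delta_r(m)=\iint\Phi_m(x-x')\,d\sigma_r^u(x)\,d\sigma_r^{u'}(x').$$

Then $X_r^u=\sigma_r^u*K_{n_r+k_0}$. So $\sigma_r^u$ converges weakly to $Z^u\,dt$, and $\Delta_r(n_r+k_0)=\langle X_r^u,X_r^{u'}\rangle$.

By Eq. (9), $\Delta_r(m)$ is a multiple of the sum $D_m$ for $V=u\mathcal G$ and $V'=u'\mathcal G$. The multiplier is $O(n_r^3)$ and does not depend on $m$. By Eq. (21), Proposition 2 applies with $\kappa=O(n_r^{-3/2})$. Hence, for $2k_0\le m\le n_r$,

$$\big|\langle X_r^u,X_r^{u'}\rangle-\Delta_r(m)\big|\le C_{u,u'}\sum_{m'>m}\varepsilon_{m'} .$$

As $r\to\infty$, $\Delta_r(m)$ tends to $\langle Z^u*\Phi_m,Z^{u'}\rangle$. Letting $m\to\infty$ proves the claim.

**(iii)** Fix $m$. For $u\in\mathcal A^m$, put $\xi_r^u=X_r^u-Z^u$ and $A_u=\langle f,Z^u\rangle$. Then $\|\xi_r^u\|_2^2\le C\lambda^m$, with $C$ independent of $m$. By (ii), these functions are asymptotically orthogonal. By (i), $\langle\mathbf 1_{B_r},\xi_r^u\rangle\to-A_u$. Therefore

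$$\sum_uA_u^2\le\limsup_r\Big\|\sum_uA_u\xi_r^u\Big\|_2\le\Big(C\lambda^m\sum_uA_u^2\Big)^{1/2},$$

so $\sum_uA_u^2\le C\lambda^m$. With $L_u=\varphi_u([-1,1])$, this says that

$$\int\ \sum_{u\in\mathcal A^m:\ t\in L_u}\langle f\circ\varphi_u,Z\rangle^2\,dt\le C\qquad\text{for all }m. \tag{23}$$

**(iv)** Let $\mathcal N_m(t)$ be the number of terms in this sum. The three children of $L_u$ cover it, so $\mathcal N_m$ increases with $m$. We claim that it tends to infinity almost everywhere on $[-1,1]$.

Let $\mathcal U$ be the set where $\mathcal N_m=1$ for all $m$. Since $\lambda>1/3$, each $L_u$ contains an interval $L_{u0}\cap L_{u1}$ of fixed relative length, and this interval misses $\mathcal U$. So $\mathcal U$ has no density points and is null. Every point at which $\mathcal N_m$ stays bounded lies in some $\varphi_u(\mathcal U)$, which proves the claim.

At a Lebesgue point $t$ of the bounded function $f$, each term in Eq. (23) tends to $f(t)^2(\int Z)^2$, uniformly over the words $u$ with $t\in L_u$. The integrand therefore tends to infinity almost everywhere on $\{f>0\}$, a set of positive measure. By Fatou's lemma this contradicts Eq. (23). ∎

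## 5 Discussion

The middle-third set is a borderline case of the model. At $\lambda=1/3$, a shift is compatible with a bounded number of words. The magnitude then counts the zeros of an essentially random word, which gives Eq. (2). For $\lambda>1/3$, many words compete at each shift, and in our range the overlap is governed by those with the most zeros. The count $2^{n-z}\binom nz$ survives in Eq. (4), but it now describes the tail of a maximum. Its successive terms near $z=pn$ have ratio close to $2^{-\theta}$, and this is the origin of the power law.

As $\lambda\downarrow1/3$, the exponent $\theta$ tends to zero. This agrees with the flat distribution of magnitudes noted in [4]. A small change in the geometry suffices to reach the observed exponent: by Eq. (3), $\theta=2/3$ corresponds to $p\approx0.4425$ and $\lambda\approx0.342$. At the other end, $\theta\to1$ as $\lambda\uparrow2^{-3/2}$. Beyond that point the difference of two independent Cantor points has an absolutely continuous law for almost every ratio [17], and the analysis above does not apply.

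Periodicity and discreteness entered only through the envelopes in Eqs. (7) and (8). The same envelopes bound $O_n(t)$, and they apply when $t$ is uniform on $[0,1)$. The Theorem therefore also holds for open boundary conditions and for the continuous sliding of [2].

Several questions remain open. Parts (b) and (c) hold for almost every ratio, and the proof identifies no particular one. We have obtained the frequencies up to constant factors, and not a limiting distribution. Magnitudes $z\ge n/2$ are not covered. We have also not extended the conditional probabilities for consecutive overlaps found in [3].
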